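# A short proof of Hölder regularity and of the classification of phase transitions for aggregation-diffusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the two principal results of Carrillo and Gvalani on aggregation equations with porous medium diffusion on the torus, for all $1<m<\infty$ and in every dimension. We first treat the Hölder continuity of bounded solutions. A two-point maximum principle shows that solutions are almost nondecreasing in time, after which a Poisson equation and one barrier reduce the oscillation. No energy estimates, logarithmic estimates or De Giorgi iteration are needed. We then recover the classification of continuous and discontinuous phase transitions without any parabolic regularity.

## 1. Introduction

This note concerns the equation
$$
\partial_t\rho=\beta^{-1}\Delta\rho^m+\nabla\cdot(\rho\,\nabla W\star\rho)\qquad\text{in }\Omega\times(0,T], \tag{1.1}
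$$
for a probability density $\rho$ on the $d$-dimensional torus $\Omega$ of side $L$. Here $m>1$, $\beta>0$, and $W\in C^2(\Omega)$ has mean zero and is even in each coordinate. The associated free energy is
$$
\mathcal F_\beta^m(\rho)=\frac{\beta^{-1}}{m-1}\Big(\int_\Omega\rho^m\,dx-1\Big)+\frac12\iint_{\Omega\times\Omega}W(x-y)\rho(x)\rho(y)\,dx\,dy .
$$
A phase transition occurs when the flat state $\rho_\infty=L^{-d}$ ceases to minimise it. For linear diffusion such transitions were studied in [CP10, CGPS20]. Carrillo and Gvalani [CG21] developed the theory for $m>1$. Their classification rests on a Hölder estimate for (1.1), whose proof is the longest in their paper.

There are three established routes to estimates of this kind. Caffarelli and Friedman [CF80] treated the equation without drift using the one-sided bounds of Aronson and Bénilan [AB79]. Such bounds persist for smoother drifts [KZ21], but the proof differentiates the drift more often than $W\in C^2$ allows. The second route combines De Giorgi's method with intrinsic scaling [DF85]. It is followed in [KZ18, HZ19, CG21, Bl24], and it also covers local solutions and rougher drifts than ours. The third uses Krylov–Safonov theory [CS21].

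Our aim is to show that a weak remnant of the Aronson–Bénilan bound suffices, namely
$$
\rho^m(x,t)\le\rho^m(x,s)+C(s-t)^{1/3}\qquad\text{for }t\le s, \tag{1.2}
$$
away from the initial time. We prove (1.2) by doubling the space and time variables. Andrews, Hauer and Slegers [AHS26, Sl26] used this device to prove Harnack inequalities for the porous medium equation without drift. The observation here is that an additive error absorbs the drift. Given (1.2), a time average of $\rho^m$ bounds the earlier values from above and the later values from below, up to a small error. The average solves a Poisson equation, so it is nearly constant on a small ball. The resulting oscillation lemma covers the degenerate and nondegenerate regimes at once. In particular, we need not switch to the De Giorgi–Nash estimate where $\rho$ is bounded below.

The results are arranged as follows.

1. Theorem 3.1 is the Hölder estimate. It contains [CG21, Theorem 3.3 and Corollary 3.4] and is proved in Section 5.
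2. Theorem 4.2 is the classification of transitions. It contains [CG21, Propositions 5.12, 5.18, 5.22 and Theorems 5.19, 5.24]. Its proof is independent of Theorem 3.1.

Two classical facts are recorded in Appendix A, and no lemma of [CG21] is used. We do not revisit that paper's results on bifurcations, long-time behaviour or the limit $m\to\infty$.

## 2. Preliminaries and notation

We write $B_r(x)$ for a Euclidean ball, $B_r=B_r(0)$, and $\mathbb N=\{0,1,\dots\}$. The average of $f$ over $\Omega$ is $\langle f\rangle$, and its Fourier coefficients are $f_k=\langle fe^{-2\pi ik\cdot x/L}\rangle$ for $k\in\mathbb Z^d$. The numbers $W_k$ are real and invariant under sign changes of the coordinates of $k$. For $k\in\mathbb N^d$ they are related to the coefficients used in [CG21] by $W_k=\rho_\infty^{1/2}\hat W(k)/\Theta(k)$, where $\Theta(k)^2=2^{\#\{i:\,k_i\ne0\}}$.

The potential is called *$H$-stable* if $W_k\ge0$ for all $k$. If it is not, we choose $k^\sharp\in\mathbb N^d\setminus\{0\}$ minimising $W_k$ and set
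$$
\lambda_k=\frac{W_k}{|W_{k^\sharp}|}\ge-1,\qquad \beta_\sharp=\frac{m\rho_\infty^{m-1}}{|W_{k^\sharp}|}.
$$

## 3. Regularity of solutions

By a *weak solution* we mean a bounded curve of probability densities $\rho\in C([0,T];L^2(\Omega))$, with $\rho^m\in L^2(0,T;H^1(\Omega))$, that satisfies (1.1) in distributions.

**Theorem 3.1.** *There is $a=a(m,d)\in(0,1)$ with the following property. Let $\rho\le M$ be a weak solution of (1.1). Then $\rho$ has a representative which is continuous for $t>0$ and satisfies, for every $\tau\in(0,1]$,*
$$
|\rho(x,t_1)-\rho(y,t_2)|\le C\big(d_\Omega(x,y)+|t_1-t_2|^{1/2}\big)^a,\qquad x,y\in\Omega,\quad t_1,t_2\in[\tau,T]. \tag{3.1}
$$
*The constant $C$ depends only on $m,d,\beta,M,\|W\|_{C^2}$ and $\tau$.*

The exponent does not depend on $\beta$, so the continuous dependence asserted in [CG21] is automatic. The constant does not depend on $T$, so the estimate is uniform in time for globally bounded solutions. The restriction to positive times is necessary because the initial datum is only assumed bounded. The proof is given in Section 5.

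## 4. Minimisers and phase transitions

**Definition 4.1** ([CG21]). A number $\beta_c>0$ is a *transition point* if $\rho_\infty$ is the only minimiser of $\mathcal F^m_\beta$ for $\beta<\beta_c$, is a minimiser for $\beta=\beta_c$, and a different minimiser exists for each $\beta>\beta_c$. It is *continuous* if $\rho_\infty$ is the only minimiser at $\beta_c$ and every family of minimisers tends to $\rho_\infty$ in $L^\infty$ as $\beta\downarrow\beta_c$. Otherwise it is *discontinuous*.

**Theorem 4.2.** *A transition point exists if and only if $W$ is not $H$-stable. In that case $\beta_c\le\beta_\sharp$, and the following statements hold.*

**(a)** *The transition is continuous if and only if $\rho_\infty$ is the only minimiser at $\beta_\sharp$, and then $\beta_c=\beta_\sharp$. If $\rho_\infty$ is not a minimiser at $\beta_\sharp$, then $\beta_c<\beta_\sharp$.*

**(b)** *For $2\le m\le3$ the transition is discontinuous. For $m=2$ we have $\beta_c=\beta_\sharp$, and all the densities $\rho_\infty\big(1+\alpha\prod_i\cos(2\pi k_i^\sharp x_i/L)\big)$, $0\le\alpha\le1$, are minimisers at $\beta_c$.*

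**(c)** *For $m\ne2$ there is $\delta_0=\delta_0(m)>0$ with the following property. If $k^a,k^b,k^c\in\mathbb N^d\setminus\{0\}$ satisfy $k^a=k^b+k^c$, and $\lambda_k\le-1+\delta_0$ for each of them, then the transition is discontinuous and $\beta_c<\beta_\sharp$. The case $k^b=k^c$ is allowed.*

**(d)** *Let $m=4$, let $k^\sharp$ have $n$ nonzero coordinates, and put*
$$
P_2=\{j\ne0:\ j_i\in\{0,2k_i^\sharp\}\ \forall i\},\qquad P_3=\{\ell\ne k^\sharp:\ \ell_i\in\{k_i^\sharp,3k_i^\sharp\}\ \forall i\}.
$$
*If $\lambda_k\ge0$ on $\mathbb N^d\setminus\{k^\sharp\}$, $\lambda_k\ge12$ on $P_2$, and $\lambda_k\ge2\cdot4^n$ on $P_3$, then the transition is continuous.*

The reduction to $\beta_\sharp$, the trigonometric competitors and the splitting used for (d) follow [CP10, CGPS20, CG21]. We obtain compactness directly from the usual Euler–Lagrange equation, and we shorten (d) by convexity.

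*Proof.* If $W$ is $H$-stable, the interaction energy is nonnegative and vanishes at $\rho_\infty$. Jensen's inequality then makes $\rho_\infty$ the only minimiser for every $\beta$.

Assume from now on that $W$ is not $H$-stable. Write $\rho=\rho_\infty(1+u)$, where $u\in L^m$, $u\ge-1$ and $\langle u\rangle=0$. Then
$$
J_\beta(u):=\frac{2\big(\mathcal F_\beta^m(\rho)-\mathcal F_\beta^m(\rho_\infty)\big)}{|W_{k^\sharp}|}=\frac{\beta_\sharp}{\beta}\langle h(u)\rangle+\sum_{k\in\mathbb Z^d}\lambda_k|u_k|^2,
$$
where
$$
h(u)=\frac{2\big((1+u)^m-1-mu\big)}{m(m-1)}=u^2+\frac{m-2}3u^3+\frac{(m-2)(m-3)}{12}u^4+O(|u|^5) \tag{4.1}
$$
as $u\to0$. The function $h$ is convex and is positive away from $0$. We abbreviate $J=J_{\beta_\sharp}$.

*Compactness.* A minimising sequence is bounded in $L^m$. The first term of $\mathcal F^m_\beta$ is weakly lower semicontinuous and the second is weakly sequentially continuous, so a minimiser $\rho$ exists. Put $\xi=\frac m{\beta(m-1)}\rho^{m-1}+W\star\rho$. Differentiating along the segment from $\rho$ to any bounded density $\sigma$ gives $\int\xi\sigma\ge c:=\int\xi\rho$. Hence $\xi\ge c$ almost everywhere, with equality where $\rho>0$. That is,
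$$
\rho^{m-1}=\frac{\beta(m-1)}m\,(c-W\star\rho)_+ .
$$
Thus $\rho^{m-1}$ has Lipschitz constant at most $\beta\|\nabla W\|_\infty$. It equals $\rho_\infty^{m-1}$ somewhere, since $\rho$ has unit mass. Minimisers are therefore precompact in $C(\Omega)$ for bounded $\beta$, and they tend uniformly to $\rho_\infty$ as $\beta\to0$.

*The transition point.* By (4.1) and $\lambda_k\ge-1$, for each $\beta_0<\beta_\sharp$ there is $r>0$ such that
$$
J_\beta(u)>0\qquad\text{if }\beta\le\beta_0\text{ and }0<\|u\|_\infty\le r. \tag{4.2}
$$
Hence $0$ is the only minimiser for small $\beta$. For $\beta>\beta_\sharp$, the function $u^\varepsilon=\varepsilon\cos(2\pi k^\sharp\cdot x/L)$ has $J_\beta(u^\varepsilon)<0$ when $\varepsilon$ is small. So $\beta_c:=\sup\{\beta:J_\beta\ge0\}$ lies in $(0,\beta_\sharp]$. For fixed $u\ne0$, the value $J_\beta(u)$ is continuous and strictly decreasing in $\beta$. It follows that $\beta_c$ is the unique transition point.

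(a) We have $\beta_c<\beta_\sharp$ exactly when $J$ takes a negative value. In that case (4.2) keeps the minimisers away from $0$ as $\beta\downarrow\beta_c$, so the transition is discontinuous. Now let $\beta_c=\beta_\sharp$. Every uniform limit of minimisers as $\beta\downarrow\beta_c$ minimises $J$. If $0$ is the only minimiser of $J$, compactness shows that the transition is continuous. If not, it is discontinuous by definition.

(b) By (4.1), $J(u^\varepsilon)=\frac{(m-2)(m-3)}{32}\varepsilon^4+O(\varepsilon^5)$. This is negative for $2<m<3$ and small $\varepsilon$. For $m=2,3$ the expansion terminates and $J(u^\varepsilon)=0$. In both cases (a) applies. For $m=2$ we have $J(u)=\sum(1+\lambda_k)|u_k|^2\ge0$, and this vanishes on the stated family.

(c) Let $f=\sum_{k\in S}e^{2\pi ik\cdot x/L}$, where $S$ is the set $\{\pm k^a,\pm k^b,\pm k^c\}$. Then $f$ is real, $|f|\le6$ and $\langle f^2\rangle\le6$. Also $\langle f^3\rangle\ge6$, because it counts the ordered triples in $S$ with sum zero. For $0<\varepsilon\le1/12$, (4.1) gives
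$$
J\big(-\operatorname{sgn}(m-2)\,\varepsilon f\big)\le6\delta_0\varepsilon^2-2|m-2|\varepsilon^3+C_m\varepsilon^4 .
$$
Fix such an $\varepsilon$ with $C_m\varepsilon\le|m-2|$ and take $\delta_0=|m-2|\varepsilon/12$. The right side is negative, and (a) applies.

(d) Here $h(u)=u^2+\frac23u^3+\frac16u^4$ is convex on all of $\mathbb R$. Let $f$, $g'$ and $g''$ be the projections of $u$ onto the modes obtained by sign changes from $\{k^\sharp\}$, $P_2$ and $P_3$ respectively, and put $g=u-f$. Since $|u_k|\le\langle1+u\rangle=1$, we have $|f|\le2^n$. Comparing frequencies gives
$$
\langle f^3\rangle=\langle fg\rangle=0,\qquad\langle f^2g\rangle=\langle f^2g'\rangle,\qquad\langle f^3g\rangle=\langle f^3g''\rangle .
$$
We use $h(u)\ge h(f)+h'(f)g$ and complete two squares:
$$
\begin{aligned}
J(u)&\ge\tfrac16\langle f^4\rangle+\big\langle2f^2g'+12(g')^2\big\rangle+\big\langle\tfrac23f^3g''+2\cdot4^n(g'')^2\big\rangle\\
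&\ge\tfrac1{12}\langle f^4\rangle-\frac{\langle f^6\rangle}{18\cdot4^n}\ \ge\ \tfrac1{36}\langle f^4\rangle .
\end{aligned}
$$
This is positive if $f\ne0$. If $f=0$ and $u\ne0$, then $J(u)\ge\langle h(u)\rangle>0$. Now apply (a). ∎

**Remark 4.3.** The hypothesis of (c) is the smallness condition of [CG21, Theorem 5.19], made quantitative as $\delta_*\le\delta_0|\hat W(k^\sharp)|/\Theta(k^\sharp)$.

The hypotheses of (d) are weaker than those of [CG21, Theorem 5.24]. Conditions (A2) and (A3) there involve the coefficients $c_j$ and $c_\ell$ of the square and cube of the normalised cosine mode $k^\sharp$. These satisfy $c_j^2=\rho_\infty/\Theta(j)^2$ and $c_\ell\ge2^{-n}\rho_\infty$. Since $|P_2\cup P_3|\ge2$, the two conditions imply
$$
\lambda_j>\frac{12\,\Theta(j)^4c_j^2}{\rho_\infty}\ge24,\qquad
\lambda_\ell>\frac{4\,\Theta(\ell)^8\Theta(k^\sharp)^2c_\ell^2}{3\rho_\infty^2}\ge\frac43\,8^n>2\cdot4^n .
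$$

## 5. Proof of Hölder regularity

We first consider smooth, spatially periodic solutions, of any period, of
$$
\partial_tu=\Delta u^m+\nabla\cdot(ub) \tag{5.1}
$$
such that
$$
0<u\le1,\qquad|b|\le K,\qquad|\nabla\cdot b|\le K\qquad\text{on }\mathbb R^d\times[0,1]. \tag{5.2}
$$
Throughout this section $v=u^m$.

### 5.1. An a priori estimate

**Lemma 5.1 (Almost monotonicity).** *For such solutions there is $C_0=C_0(m,K)$ such that*
$$
v(x,t)\le v(x,s)+C_0(s-t)^{1/3}\qquad\text{for }x\in\mathbb R^d,\quad\tfrac12\le t\le s\le1 .
$$

*Proof.* Let $P=m/(m-1)$. The pressure $p=Pu^{m-1}$ takes values in $(0,P]$ and solves
$$
\partial_tp=(m-1)p\Delta p+|\nabla p|^2+b\cdot\nabla p+(m-1)p\,\nabla\cdot b . \tag{5.3}
$$
The last two terms together are at most $K(|\nabla p|+m)$ in absolute value. Fix $\varepsilon\in(0,1]$ and let $N=C\varepsilon^{-2}$, where $C=C(m,K)\ge P$ will be chosen large. We claim that
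$$
Z:=p(x,t)-p(y,s)-\frac{|x-y|^2}{2(s-t)}-N\log\frac st\le\varepsilon\qquad\text{for }x,y\in\mathbb R^d,\quad0<t<s\le1. \tag{5.4}
$$

Suppose not. On the set $\{Z\ge\varepsilon\}$ we have
$$
p(x,t)-p(y,s)\ge\varepsilon,\qquad|x-y|^2\le2P(s-t),\qquad s/t\le e .
$$
Since $p$ is uniformly continuous, the first two inequalities keep $s-t$ away from zero. The third then keeps $t$ away from zero. By periodicity, $Z$ attains its maximum.

At a maximum point, let the subscripts $1$ and $2$ denote evaluation at $(x,t)$ and $(y,s)$, and put $q=(x-y)/(s-t)$. Then
$$
\nabla p_1=\nabla p_2=q,\qquad\Delta p_1\le\Delta p_2,\qquad\partial_tp_1=\frac{|q|^2}2-\frac Nt,\qquad\partial_tp_2\le\frac{|q|^2}2-\frac Ns .
$$
The second relation comes from translating $x$ and $y$ together, and the last allows for $s=1$. With $E=K(|q|+m)$, equation (5.3) yields
$$
\frac{\frac12|q|^2+N/s-E}{p_2}\le-(m-1)\Delta p_2\le-(m-1)\Delta p_1\le\frac{\frac12|q|^2+N/t+E}{p_1}. \tag{5.5}
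$$
On the other hand, $P\log(p_1/p_2)\ge p_1-p_2\ge\varepsilon+P\log(s/t)$. Hence
$$
\frac{p_2}{p_1}\le(1-\theta)\frac ts,\qquad\text{where }\theta:=1-e^{-\varepsilon/P}\ge\frac\varepsilon{2P}.
$$
Multiplying (5.5) by $p_2$ and inserting this bound, we obtain
$$
\theta\Big(\frac{|q|^2}2+\frac Ns\Big)\le2E\le\theta\frac{|q|^2}2+\frac{2K^2}\theta+2Km .
$$
Thus $N\le2K^2\theta^{-2}+2Km\theta^{-1}$, which is false if $C>8K^2P^2+4KmP$. This proves (5.4).

Now take $x=y$ and $\varepsilon=(s-t)^{1/3}$. For $t\ge\frac12$ we have $\log(s/t)\le2(s-t)$, so
$$
p(x,t)\le p(x,s)+(1+2C)(s-t)^{1/3}.
$$
The same bound holds for $v$, because $dv/dp=u\in(0,1]$. ∎

### 5.2. Reduction of oscillation

**Lemma 5.2.** *There are $\eta\in(0,\frac18]$ and $\delta\in(0,\frac14]$, depending only on $m$ and $d$, with the following property. Let $0<\omega\le1$, and let $u$ be a smooth positive solution of (5.1) on $B_1\times[-1,0]$ satisfying*
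$$
1-\omega\le v\le1,\qquad|b|,\ |\nabla\cdot b|\le\eta\omega,\qquad v(x,t)\le v(x,s)+\eta\omega\quad\text{for }t\le s .
$$
*Then one of the two inequalities $v\ge1-\omega+\eta\omega$ and $v\le1-\eta\omega$ holds throughout $B_\delta\times[-\frac12,0]$.*

*Proof.* Set $z=(1-v)/\omega\in[0,1]$. We must show that $z\le1-\eta$ throughout the smaller cylinder, or that $z\ge\eta$ throughout it. Consider the time average
$$
U(x)=2\int_{-1}^{-1/2}z(x,t)\,dt .
$$
Almost monotonicity gives
$$
z(x,t)-\eta\le U(x)\le z(x,-1)+\eta\qquad\text{for }-\tfrac12\le t\le0. \tag{5.6}
$$
Integrating (5.1) in time gives $\Delta U=g+\nabla\cdot G$, where
$$
g=\frac2\omega\big(u(\cdot,-1)-u(\cdot,-\tfrac12)\big),\qquad G=\frac2\omega\int_{-1}^{-1/2}ub\,dt .
$$
Since $1-\omega\le v\le u\le1$, we have $|g|\le2$ and $|G|\le1$. By Lemma A.1, there is $r=r(d)\le\frac12$ such that $|U-U(0)|\le\frac18$ on $B_r$. We take $\delta=r/2$.

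**Case 1: $U(0)\le\frac12$.** By (5.6), $z\le\frac58+\eta\le1-\eta$ on $B_r\times[-\frac12,0]$.

**Case 2: $U(0)>\frac12$.** By (5.6), $z(\cdot,-1)\ge\frac14$ on $B_r$. We carry this bound forward with the standard barrier from the proof of the strong maximum principle. Let $A=mu^{m-1}\in(0,m]$. Then
$$
\mathcal Lz:=\partial_tz-A\Delta z-b\cdot\nabla z=-\frac{mv}\omega\,\nabla\cdot b\ge-m\eta .
$$
The function $\varphi=\frac14(1-|x|^2/r^2)^2$ is positive in $B_r$, satisfies $|\nabla\varphi|\le1/r$ there, and has $\Delta\varphi>0$ near $\partial B_r$. Consequently there is $\Lambda=\Lambda(m,d)>0$ with $A\Delta\varphi\ge-\Lambda\varphi$ in $B_r$. This uses only $0\le A\le m$, so the degeneracy plays no role. The function
$$
\psi=e^{-\Lambda(t+1)}\varphi-(m+r^{-1})\,\eta\,(t+1)
$$
therefore satisfies $\mathcal L\psi\le-m\eta$. It lies below $z$ on the parabolic boundary of $B_r\times[-1,0]$. By the weak maximum principle,
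$$
z\ge\psi\ge\tfrac18e^{-\Lambda}-(m+r^{-1})\eta\qquad\text{on }B_{r/2}\times[-1,0].
$$
The choice $\eta=\frac18e^{-\Lambda}/(m+r^{-1}+1)$ makes the right side equal to $\eta$. ∎

We iterate this lemma on intrinsically scaled cylinders, as in [DF85]. The time scale is set by an upper bound for the solution, so a single iteration serves whether or not that bound tends to zero.

**Proposition 5.3.** *There are $a=a(m,d)\in(0,1)$ and $C=C(m,d,K)$ such that every smooth periodic solution of (5.1)–(5.2) satisfies*
$$
|u(x,t)-u(y,1)|\le C\big(|x-y|+|1-t|^{1/2}\big)^a\qquad\text{for }x,y\in\mathbb R^d,\quad t\in[0,1].
$$

*Proof.* Fix $y$. Choose $R_0=R_0(m,d,K)\in(0,\frac12]$ with $KR_0\le\eta$ and $C_0R_0^{2/3}\le\eta$. Put $R_k=\delta^kR_0$ and $\omega_k=(1-\eta)^k$. We construct numbers $M_k\in[\omega_k,1]$ such that, with
$$
\tau_k=R_k^2M_k^{1/m-1},\qquad Q_k=B_{R_k}(y)\times[1-\tau_k,1],
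$$
we have
$$
M_k-\omega_k\le v\le M_k\ \text{ on }Q_k,\qquad\tau_k\le2^{-k}R_0^2. \tag{5.7}
$$
For $k=0$ take $M_0=1$. Given (5.7), the function
$$
\tilde u(x,t)=M_k^{-1/m}u(y+R_kx,\,1+\tau_kt)
$$
solves (5.1) on $B_1\times[-1,0]$ with drift $\tilde b=(\tau_k/R_k)\,b(y+R_kx,1+\tau_kt)$. It satisfies $1-\omega\le\tilde u^m\le1$ with $\omega=\omega_k/M_k$, and
$$
|\tilde b|,\ |\nabla\cdot\tilde b|\le\frac{K\tau_k}{R_k}\le\frac{KR_k}{M_k}\le\eta\omega .
$$
Since $2^{-1/3}<\frac78\le1-\eta$, Lemma 5.1 gives, for $t\le s$,
$$
\tilde u^m(x,t)-\tilde u^m(x,s)\le\frac{C_0\tau_k^{1/3}}{M_k}\le\frac{\eta\,2^{-k/3}}{M_k}\le\eta\omega .
$$
So Lemma 5.2 applies. It shows that
$$
M_{k+1}-\omega_{k+1}\le v\le M_{k+1}\qquad\text{on }B_{R_{k+1}}(y)\times[1-\tau_k/2,1],
$$
where $M_{k+1}$ is either $M_k$ or $M_k-\eta\omega_k$. In both cases $M_{k+1}\ge\omega_{k+1}$ and $M_{k+1}\ge M_k/2$. Hence $\tau_{k+1}\le2\delta^2\tau_k\le\tau_k/2$, which closes the induction.

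Because $\tau_k\ge R_k^2$, we conclude that $|v(x,t)-v(y,1)|\le(1-\eta)^k$ whenever $|x-y|+|1-t|^{1/2}<\delta^kR_0$. Together with $0<v\le1$, this is the desired estimate for $v$, with exponent $\alpha=\log(1-\eta)/\log\delta\in(0,1)$. Taking $m$-th roots gives the estimate for $u$, with $a=\alpha/m$. ∎

### 5.3. Proof of Theorem 3.1

It remains to approximate $\rho$ by smooth positive solutions. Let $t_1\le t_2$. If $t_2-t_1>\tau$, then (3.1) follows from $\rho\le M$. Otherwise we work on $[t_2-\tau,t_2]$, which we translate to $[0,\tau]$.

Regard $b=\nabla W\star\rho$ as a given vector field. Since $\rho$ has unit mass, $b$, $Db$ and $\nabla\cdot b$ are bounded by a constant $K_1$ depending only on $d$ and $\|W\|_{C^2}$. Mollification gives smooth fields $b_n$ with the same bounds and $b_n\to b$ in $L^2(\Omega\times(0,\tau))$. By Lemma A.2, the problem
$$
\partial_t\rho_n=\beta^{-1}\Delta\rho_n^m+\nabla\cdot(\rho_nb_n),\qquad\rho_n(0)=e^{\Delta/n}\rho(0),
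$$
has a smooth solution of unit mass with $0<\rho_n\le M':=Me^{K_1}$. Let $\ell^2=\tau\beta^{-1}(M')^{m-1}$. Then $u(x,t)=\rho_n(\ell x,\tau t)/M'$ satisfies (5.1)–(5.2) with $K=K_1\max(1,\tau/\ell)$. Proposition 5.3 gives
$$
|\rho_n(x,t)-\rho_n(y,\tau)|\le C\big(d_\Omega(x,y)+|\tau-t|^{1/2}\big)^a,\qquad0\le t\le\tau, \tag{5.8}
$$
with $C$ depending only on the quantities listed in the theorem.

We identify the limit by the usual $H^{-1}$ estimate (cf. [BS10]). Let $w=\rho-\rho_n$, and let $\chi$ be the mean-zero solution of $-\Delta\chi=w$. Since $\partial_tw\in L^2(0,\tau;H^{-1})$, we may test the equation for $w$ with $\chi$:
$$
\frac12\frac d{dt}\int|\nabla\chi|^2=-\beta^{-1}\int(\rho^m-\rho_n^m)w+\int\Delta\chi\;b\cdot\nabla\chi-\int\rho_n(b-b_n)\cdot\nabla\chi .
$$
The first term on the right is nonpositive. The second equals $\int\big(\frac12(\nabla\cdot b)|\nabla\chi|^2-\nabla\chi\cdot Db\,\nabla\chi\big)$. Therefore
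$$
\frac d{dt}\|\nabla\chi\|_2^2\le C\|\nabla\chi\|_2^2+C\|b-b_n\|_2^2 .
$$
By Grönwall's inequality, $\rho_n(t)\to\rho(t)$ in $H^{-1}$ for every $t\in[0,\tau]$. The functions are uniformly bounded, so the convergence also holds weakly-$*$ in $L^\infty$. Hence $\rho$ satisfies (5.8) for every $t$ and almost every $(x,y)$.

The case $t=\tau$, with the window chosen arbitrarily, shows that $\rho$ has a continuous representative at each positive time. For these representatives (3.1) holds everywhere. ∎

## Appendix A. Two classical facts

**Lemma A.1.** *There is $r=r(d)\in(0,\frac12]$ with the following property. If $U$ is continuous, $0\le U\le1$, and $\Delta U=g+\nabla\cdot G$ in $B_1$ with $|g|\le2$ and $|G|\le1$, then $|U-U(0)|\le\frac18$ on $B_r$.*

*Proof.* Extend $g$ and $G$ by zero. Let $\Gamma$ be the fundamental solution of $\Delta$, and put $V=\Gamma\star g+\sum_i\partial_i\Gamma\star G_i$. Both $\Gamma$ and $\nabla\Gamma$ are locally integrable, and translations are continuous in $L^1$. So on $B_1$ the function $V$ has a bound and a modulus of continuity depending only on $d$. The difference $U-V$ is harmonic in $B_1$ and bounded by $C(d)$, so its gradient is bounded by $C(d)$ on $B_{1/2}$. ∎

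**Lemma A.2.** *Let $b$ be smooth on $\Omega\times[0,\tau]$ with $|\nabla\cdot b|\le K_1$, and let $\sigma_0$ be smooth and positive. Then $\partial_t\sigma=\beta^{-1}\Delta\sigma^m+\nabla\cdot(\sigma b)$ has a smooth solution on $\Omega\times[0,\tau]$ with datum $\sigma_0$. It takes values in $I=[e^{-K_1\tau}\min\sigma_0,\ e^{K_1\tau}\max\sigma_0]$.*

*Proof.* Choose a smooth function $\Phi$ that equals $\beta^{-1}s^m$ for $s\in I$ and whose derivative lies between two positive constants. The uniformly parabolic equation $\partial_t\sigma=\Delta\Phi(\sigma)+\nabla\cdot(\sigma b)$ has a smooth solution for smooth periodic data [LSU68, Chapter V]. The maximum principle keeps this solution in $I$. ∎

This is the standard regularisation used to construct weak solutions. Only its solvability is taken from [LSU68], and no constant from that theory enters our estimates.
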